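\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0.15em,topsep=0.3em}

\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sech}{sech}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minimal Equiangular Hyperbolic Polytopes\\
for All Acute Angles and in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest finite-volume convex polytope in \(\HH^d\), \(d\ge3\), all of whose dihedral angles equal a given acute angle \(\alpha\). It is the regular simplex for
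\[
        \arccos\frac1{d-1}\le\alpha<\arccos\frac1d
\]
and the regular cube for \(\arccos(1/d)\le\alpha<\pi/2\), and in both cases it is unique. This was known for \(d=4\), and for \(d=3\) in the first range only; Egorov conjectured it for all even \(d\). In dimension three we also solve the problem with a prescribed number of faces: for \(\pi/3\le\alpha<\pi/2\) and \(n\ge4\), the \(n\)-prism is the unique smallest equiangular polyhedron with \(n+2\) faces. The proofs use Rogers' orthoscheme comparison, applied to a polytope or to its parallel sections, and a version of Inoue's edge surgery with a sharp estimate for the volume lost.
\end{abstract}

\section{Introduction}

By Andreev's theorem, a finite-volume polyhedron in \(\HH^3\) without obtuse dihedral angles is determined by its combinatorial type and its angles \cite{AndreevCompact,AndreevFinite,RHD}. One can therefore prescribe the angles and ask which combinatorial type has the least volume. The question also makes sense in higher dimensions, where no comparable description of all polytopes is available.

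We consider the case of a single prescribed angle. A polytope is \emph{\(\alpha\)-equiangular} if each of its dihedral angles equals \(\alpha\). There are two basic examples with acute \(\alpha\) in \(\HH^d\). The regular simplex \(T^d_\alpha\) and the regular cube \(Q^d_\alpha\) have finite volume for
\[
 \arccos\frac1{d-1}\le\alpha<\arccos\frac1d
 \qquad\text{and}\qquad
 \arccos\frac1{d-1}\le\alpha<\frac\pi2,
\]
respectively. For \(d=3\) and \(\pi/3\le\alpha<\pi/2\) there is also an \(\alpha\)-equiangular \(n\)-prism \(\Pi_n(\alpha)\) for every \(n\ge4\), with \(\Pi_4(\alpha)=Q^3_\alpha\).

The first results concerned the extreme angles in dimension three. Atkinson showed that a \(\pi/3\)-equiangular polyhedron with \(N>4\) vertices has volume at least \(N\vtet/3\), where \(\vtet\) is the volume of the regular ideal tetrahedron, and he reported Rivin's improvement to \(3N\vtet/8\) \cite{Atkinson2009}. The tetrahedron is thus the smallest. Nonaka and Yoshida studied the next volumes and showed in particular that the ideal cube comes second \cite{NonakaYoshida}. Vesnin and Egorov proved that the smallest right-angled polyhedron is a triangular bipyramid \cite{VesninEgorov}.

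The work closest to ours is due to Egorov. In \cite{Egorov3} he proved that \(T^3_\alpha\) is the unique minimizer for \(\pi/3\le\alpha<\arccos(1/3)\). That proof compares every competitor with the constant \(\vtet\), so it cannot identify the minimizer for angles near \(\pi/2\), where the cube becomes arbitrarily small. The range \(\arccos(1/3)\le\alpha<\pi/2\) is recorded as open in \cite{Egorov4}. In the latter paper Egorov solved the four-dimensional problem for all acute angles, using the Gram--Euler relation and the Davis--Okun theorem, and he conjectured the same answer in every even dimension.

We settle the problem for all \(d\ge3\) and all acute angles. The argument uses neither a decomposition of the polytope along prismatic circuits nor face-number inequalities. Either the polytope contains a ball as large as the inscribed ball of the model, or two of its non-adjacent facets are closer than opposite facets of the cube. In the first case we apply Rogers' orthoscheme comparison \cite{Rogers} to the polytope. In the second we apply it to the sections lying between the two close facets, and show that their width more than compensates for the small height.

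\begin{theorem}[Main theorem]\label{thm:main}
Let \(d\ge3\) and \(0<\alpha<\pi/2\), and let \(P\subset\HH^d\) be a finite-volume convex \(\alpha\)-equiangular polytope. Then \(\alpha\ge\arccos\frac1{d-1}\), and the following hold.
\begin{enumerate}
\item If \(\alpha<\arccos(1/d)\), then \(\Vol(P)\ge\Vol(T^d_\alpha)\), with equality only if \(P\) is isometric to \(T^d_\alpha\).
\item If \(P\) is not a regular simplex, in particular whenever \(\alpha\ge\arccos(1/d)\), then \(\Vol(P)\ge\Vol(Q^d_\alpha)\), with equality only if \(P\) is isometric to \(Q^d_\alpha\).
\end{enumerate}
\end{theorem}

For \(d=3\) and \(\arccos(1/3)\le\alpha<\pi/2\), the minimum is therefore
\begin{equation}\label{eq:cube-volume}
 \Vol(Q^3_\alpha)=6\int_\alpha^{\pi/2}\arcosh\frac1{1-2\cos t}\,dt .
\end{equation}
The angles need not in fact be equal: an upper bound on them suffices.

\begin{theorem}\label{thm:bounded}
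Let \(d\ge3\), and let \(P\subset\HH^d\) be a finite-volume convex polytope whose dihedral angles are all at most \(\alpha<\pi/2\). Then \(\alpha\ge\arccos\frac1{d-1}\), and Theorem~\ref{thm:main}\textup{(a)} holds for \(P\). If \(P\) has no \(d+1\) pairwise adjacent facets, then \(\Vol(P)\ge\Vol(Q^d_\alpha)\), with equality only if \(P\) is isometric to \(Q^d_\alpha\).
\end{theorem}

The last assertion needs some hypothesis, since \(T^d_\beta\) shrinks to a point as \(\beta\) increases to \(\arccos(1/d)\).

In dimension three we obtain the optimal bound for each number of faces. Here we use the edge surgery of Inoue \cite{Inoue}, which Egorov adapted to equiangular polyhedra for an edge between two quadrilaterals \cite{Egorov3}. We remove the restriction on the faces and prove that a surgery loses at least as much volume as the corresponding surgery on a prism.

\begin{theorem}\label{thm:prism}
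Let \(\pi/3\le\alpha<\pi/2\), and let \(P\subset\HH^3\) be a finite-volume convex \(\alpha\)-equiangular polyhedron with \(n+2>4\) faces. Then \(n\ge4\) and
\[
        \Vol(P)\ge\Vol(\Pi_n(\alpha)),
\]
with equality only if \(P\) is isometric to \(\Pi_n(\alpha)\). The right-hand side is strictly increasing in \(n\). The same conclusion holds if the angles of \(P\) are only assumed to be at most \(\alpha\), provided that \(P\) has no prismatic \(3\)-circuit.
\end{theorem}

In particular, the three smallest \(\alpha\)-equiangular polyhedra other than the tetrahedron are \(\Pi_4(\alpha),\Pi_5(\alpha),\Pi_6(\alpha)\), in this order. For \(\alpha=\pi/3\) and \(N>4\) vertices, Theorem~\ref{thm:prism} reads
\begin{equation}\label{eq:ideal-bound}
 \Vol(P)\ge\frac N2\left[\Lambda\Bigl(\frac\pi3+\frac{2\pi}N\Bigr)
 +\Lambda\Bigl(\frac\pi3-\frac{2\pi}N\Bigr)+2\Lambda\Bigl(\frac\pi6\Bigr)\right],
\end{equation}
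where \(\Lambda(x)=-\int_0^x\log|2\sin t|\,dt\). This bound is attained for every even \(N\ge8\) and is asymptotic to \(5N\vtet/6\), compared with the earlier \(N\vtet/3\) and \(3N\vtet/8\). Right and obtuse common angles are not treated here.

Section~2 contains background and Rogers' lemma. Sections~3 and~4 deal with the two cases described above. Section~5 develops the surgery and the comparison with prisms. The three theorems are proved in Section~6.

\section{Preliminaries}

\subsection{Acute-angled polytopes}

We use the hyperboloid model in \(\RR^{d,1}\), with \(\ip xy=-x_0y_0+x_1y_1+\dots+x_dy_d\), and the Klein model \(x_0=1\), in which the volume element is \((1-|y|^2)^{-(d+1)/2}dy\). All polytopes are convex and have finite volume. Such a polytope \(P\) appears in the Klein model as a Euclidean polytope in the closed unit ball, and its faces are those of this Euclidean polytope. If \(\nu_X\) is the outward unit normal of a facet \(X\), the cone over \(P\) is given by the inequalities \(\ip x{\nu_X}\le0\). It lies in the closed future light cone.

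Two facets are \emph{adjacent} if they share a face of codimension two. In that case \(\ip{\nu_X}{\nu_Y}=-\cos\theta\), where \(\theta\) is the dihedral angle. If \(P\) has no obtuse angle, then non-adjacent facets satisfy \(\ip{\nu_X}{\nu_Y}\le-1\); this is a theorem of Andreev \cite{AndreevIntersection}, see also \cite[Part~I, Ch.~6]{Vinberg}.

Throughout the paper \(\alpha\) is acute, and
\[
        c=\cos\alpha,\qquad \eta=\frac c{1+c},\qquad q_k=k(1+c-kc).
\]

\begin{lemma}\label{lem:gram}
Let \(d\ge3\), and let all dihedral angles of \(P\subset\HH^d\) be at most \(\alpha\).
\begin{enumerate}
\item Distinct facets satisfy \(\ip{\nu_X}{\nu_Y}\le-c\), and non-adjacent facets satisfy \(\ip{\nu_X}{\nu_Y}<-1\).
\item The sum \(N\) of the normals of \(k\) distinct facets satisfies \(\ip NN\le q_k\), with equality only if all their pairwise products equal \(-c\).
\item \(c\le1/(d-1)\). Equivalently, \(d\eta\le1\), and \(q_k\ge0\) for \(k\le d\).
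\end{enumerate}
\end{lemma}

\begin{proof}
In (a) only the case \(\ip{\nu_X}{\nu_Y}=-1\) has to be excluded. The vector \(\nu_X+\nu_Y\) would then be lightlike, orthogonal to \(\nu_X\) and \(\nu_Y\), and have negative product with every other normal. It would represent an ideal vertex lying in just two facets, which is impossible for \(d\ge3\). Part (b) follows by expanding \(\ip NN\). For (c), take \(d\) facets through a vertex \(v\). The form is positive semidefinite on \(v^\perp\), so \(q_d\ge0\).
\end{proof}

\subsection{The regular simplex and the regular cube}

A hyperplane at hyperbolic distance \(r\) from the origin has unit normal \((\sinh r,u\cosh r)\), where \(|u|=1\). Two such normals have product \(-\sinh^2r+u\cdot u'\cosh^2r\). For adjacent facets, \(u\cdot u'\) equals \(-1/d\) in a regular simplex and \(0\) in a cube. Hence the inradii of \(T^d_\alpha\) and \(Q^d_\alpha\) are given by
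\begin{equation}\label{eq:inradii}
        \sinh^2r_T=\frac{dc-1}{d+1},\qquad \sinh^2r_Q=c .
\end{equation}
The simplex requires \(dc>1\). In both cases the vertices lie in the closed ball exactly when \(c\le1/(d-1)\). In the Klein model, \(Q^d_\alpha=[-\sqrt\eta,\sqrt\eta\,]^d\).

The next lemma is a weak form of the flag dichotomy proved for \(d=4\) in \cite{Egorov4}.

\begin{lemma}\label{lem:clique}
If an \(\alpha\)-equiangular polytope \(P\subset\HH^d\), \(d\ge3\), has \(d+1\) pairwise adjacent facets, then \(dc>1\) and \(P\) is isometric to \(T^d_\alpha\).
\end{lemma}

\begin{proof}
The Gram matrix of their normals \(\nu_0,\dots,\nu_d\) has the eigenvalue \(1+c\) with multiplicity \(d\) and the eigenvalue \(1-dc\) with eigenvector \((1,\dots,1)\). It cannot be positive definite. If \(dc=1\), the normals are linearly dependent, and the relation must be \(\sum\nu_i=0\). This is impossible, because each \(\nu_i\) has negative product with an interior point of \(P\). So \(dc>1\), and the \(\nu_i\) bound a copy of \(T^d_\alpha\) containing \(P\). By Lemma~\ref{lem:gram}(a), the normal of any further facet would lie in the cone over this simplex, and so could not be spacelike.
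\end{proof}

\subsection{Rogers' comparison}

Given \(0=\rho_0<\rho_1<\dots<\rho_m\), put \(a_k=(\rho_k^2-\rho_{k-1}^2)^{1/2}\). The associated Euclidean orthoscheme is
\[
        S=\{(a_1t_1,\dots,a_mt_m):1\ge t_1\ge\dots\ge t_m\ge0\}.
\]
Its vertices are \(0\) and \(v_k=(a_1,\dots,a_k,0,\dots,0)\), and \(v_i\cdot v_j=\rho_i^2\) for \(i\le j\). For a simplex \(\Sigma\) with a vertex at \(0\), let \(\omega(\Sigma)\) be its solid angle at \(0\) as a fraction of the full angle. This is the measure of the cone spanned by \(\Sigma\) for the density \(\pi^{-m/2}e^{-|y|^2}\).

The following lemma is essentially due to Rogers \cite{Rogers}. Böröczky used the method in spaces of constant curvature \cite{Boroczky}, and it has recently been applied to Euclidean cubes in \cite{Karasev,Zwierzynski}. We prove the weighted form that we need.

\begin{lemma}\label{lem:rogers}
Let \(K\subset\RR^m\) be a polytope with \(0\) in its interior, such that each face of codimension \(k\) is at distance at least \(\rho_k\) from \(0\), for \(1\le k\le m\). Let \(g\colon[0,\infty)\to(0,\infty]\) be nondecreasing. Then
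\[
        \int_Kg(|y|)\,dy\ge\frac1{\omega(S)}\int_Sg(|y|)\,dy .
\]
If the two sides are finite and equal, then every facet hyperplane of \(K\) is at distance \(\rho_1\) from \(0\), and \(|y|\le\rho_m\) on \(K\).
\end{lemma}

\begin{proof}
For a chain of faces \(F_1\supset\dots\supset F_m\), with \(F_k\) of codimension \(k\), let \(p_k\) be the point of \(F_k\) nearest to \(0\). Each face is the union of the cones from its chosen point over its own facets. By induction, the nondegenerate simplices among the \([0,p_1,\dots,p_m]\) tile \(K\).

Write such a simplex as \(LS\), where \(L\) is linear and \(Lv_k=p_k\). For \(i\le j\) we have \(p_j\in F_i\), and therefore
\[
        p_i\cdot p_j\ge|p_i|^2\ge\rho_i^2=v_i\cdot v_j .
\]
Hence \(|Ly|\ge|y|\) on the cone spanned by \(S\). A change of variables gives
\[
 \int_{LS}g\ge|\det L|\int_Sg,\qquad \omega(LS)\le|\det L|\,\omega(S).
\]
The angles \(\omega(LS)\) add up to \(1\), and the inequality follows. Equality forces \(|Ly|=|y|\) on each cone, so every \(L\) is orthogonal. Each facet of \(K\) contains the base of some tile, which gives the last assertion.
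\end{proof}

\subsection{Andreev's theorem and the Schl\"afli formula}

The rest of this section is needed only for the three-dimensional results. The dual of a trivalent polyhedron is a triangulation of the sphere. A \emph{prismatic \(3\)-circuit} is a \(3\)-cycle in it that does not bound a triangle. A trivalent polyhedron is \emph{flag} if it is not a tetrahedron and has no prismatic \(3\)-circuit. For acute angles, Andreev's theorem contains the following statement \cite{AndreevCompact,AndreevFinite,RHD}; see also \cite[Theorem~3]{Atkinson2011}.

\begin{theorem}[Andreev]\label{thm:andreev}
A polyhedron in \(\HH^3\) with acute angles, other than a tetrahedron, is trivalent. Its angle sum is at least \(\pi\) at each vertex, with equality exactly at the ideal vertices, and is less than \(\pi\) on each prismatic \(3\)-circuit. Conversely, on a flag combinatorial type, every assignment of acute angles with all vertex sums at least \(\pi\) has a realization, unique up to isometry.
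\end{theorem}

Thus, for \(\pi/3\le\alpha<\pi/2\), the \(\alpha\)-equiangular polyhedra other than the tetrahedron correspond exactly to the flag types. They are compact when \(\alpha>\pi/3\).

For a smooth family of compact polyhedra of fixed combinatorial type, with edge lengths \(\ell_e\) and angles \(\theta_e\), the Schl\"afli formula \cite[Part~I, Ch.~7]{Vinberg} states that
\begin{equation}\label{eq:schlafli}
        d\Vol=-\frac12\sum_e\ell_e\,d\theta_e .
\end{equation}
The edges of \(Q^3_\alpha\) satisfy \(\cosh\ell=(1-\eta)/(1-3\eta)=1/(1-2c)\), which gives \eqref{eq:cube-volume}.

The surgery will pass through obtuse angles, so we also need local rigidity. For compact polyhedra this is well known \cite{HodgsonRivin,Montcouquiol}. The proof below allows ideal vertices.

\begin{lemma}\label{lem:local}
Let \(P\subset\HH^3\) be a trivalent polyhedron with arbitrary angles. The dihedral angles are smooth local coordinates on the space of configurations of planes near the face planes of \(P\), taken modulo isometries.
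\end{lemma}

\begin{proof}
Let \(P\) have \(F\) faces and \(E=3F-6\) edges. Consider the map sending \((\nu_X)\in(\RR^{3,1})^F\) to the \(F+E\) products \(\ip{\nu_X}{\nu_Y}\) with \(X,Y\) equal or adjacent. A linear relation among their differentials is a symmetric system of numbers \(\tau_{XY}\), indexed by these pairs, with \(\sum_Y\tau_{XY}\nu_Y=0\) for every \(X\).

Place the origin inside \(P\) and write \(\nu_X=s_X(1,p_X)\) with \(s_X>0\). The points \(p_X\) are the vertices of the Euclidean polar of \(P\), which is simplicial, and the relation implies
\[
        \sum_{Y\ne X}s_Xs_Y\tau_{XY}(p_Y-p_X)=0\qquad\text{for every }X .
\]
By Dehn's theorem \cite{Dehn}, the edge framework of a convex simplicial polyhedron is infinitesimally rigid. Since \(E=3F-6\), it has no nonzero equilibrium stress. Hence all \(\tau_{XY}\) vanish and our map is a submersion. Its fibres have dimension \(4F-F-E=6\), so locally they are the orbits of the Lorentz group, which acts freely on spanning configurations.
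\end{proof}

\begin{lemma}\label{lem:monotone}
For a fixed flag type, the volume is continuous on the set of angle assignments in Theorem~\ref{thm:andreev}. If \(\Theta\ne\Theta'\) are two such assignments, \(\Theta\le\Theta'\) on every edge, and all vertex sums of \(\Theta'\) exceed \(\pi\), then \(\Theta\) gives a strictly larger volume than \(\Theta'\).
\end{lemma}

\begin{proof}
The nearby configurations of Lemma~\ref{lem:local} bound Euclidean polytopes of the same type in the Klein model. A vertex lies in the closed ball when the Gram matrix of its three normals is positive semidefinite, that is, when its angle sum is at least \(\pi\). So the realizations depend smoothly on the angles. Triangulating them, we obtain continuity of the volume from that of nondegenerate simplices with vertices in the closed ball \cite[Ch.~11]{Ratcliffe}. On the segment from \(\Theta\) to \(\Theta'\), all realizations except possibly the first are compact, and \eqref{eq:schlafli} applies.
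\end{proof}

The next lemma is the usual argument for non-obtuse polyhedra (compare \cite[Section~4]{Atkinson2009}). We record that it uses only the angles on two facets.

\begin{lemma}\label{lem:perp}
Let \(X,Z\) be disjoint facets of a compact polytope in \(\HH^2\) or \(\HH^3\), and suppose that no dihedral angle on the boundary of \(X\) or \(Z\) is obtuse. Then a shortest segment from \(X\) to \(Z\) is orthogonal to both, and \(\ip{\nu_X}{\nu_Z}<-1\).
\end{lemma}

\begin{proof}
Let \(w\) be the direction of the segment at its endpoint \(x\in X\), and put \(w'=w-\ip w{\nu_X}\nu_X\). For each facet \(Y\ni x\) adjacent to \(X\),
\[
        \ip{w'}{\nu_Y}=\ip w{\nu_Y}-\ip w{\nu_X}\ip{\nu_X}{\nu_Y}\le0,
\]
since all three products on the right are nonpositive. Thus \(w'\) points into \(X\). If \(w'\ne0\), moving \(x\) along \(w'\) shortens the segment. So \(w=-\nu_X\), and the same holds at the other end. Then \(-\ip{\nu_X}{\nu_Z}\) is the hyperbolic cosine of the length of the segment.
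\end{proof}

\subsection{Flag polyhedra}

Call an edge of a flag polyhedron \emph{removable} if its dual edge lies in no chordless \(4\)-cycle, that is, in no prismatic \(4\)-circuit. The lateral edges of an \(n\)-prism are removable for \(n\ge5\). Part (b) below is known; see Volodin \cite{Volodin}.

\begin{lemma}\label{lem:flag}
Let \(P\) be a flag polyhedron with \(n+2\) faces.
\begin{enumerate}
\item Each face has at least four sides, and \(n\ge4\). If \(P\) is not the \(n\)-prism, then each face has at most \(n-1\) sides, and \(n\ge6\).
\item If \(n\ge5\), then \(P\) has a removable edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the dual triangulation, whose degree sum is \(6n\). A vertex of degree three would make it a tetrahedron. Hence \(6n\ge4(n+2)\) and \(n\ge4\). The link of a vertex is chordless, so there is a vertex outside its closed star. If there is only one, it is joined to the whole link and \(P\) is a prism. Otherwise all degrees are at most \(n-1\), and \(6n\le(n+2)(n-1)\) gives \(n\ge6\).

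For (b), suppose that every edge lies in a chordless \(4\)-cycle. Among discs bounded by such cycles, choose \(U\) with the fewest interior vertices; it has at least one. No edge joins two interior vertices, since a chordless \(4\)-cycle through it would lie in \(U\) and bound a smaller disc. So an interior vertex \(p\) has degree four, with link \(x_1x_2x_3x_4\), say. Chordless \(4\)-cycles through \(px_1\) and \(px_2\) have the form \(px_1yx_3\) and \(px_2y'x_4\), with \(y,y'\) outside the closed star of \(p\). Planarity gives \(y=y'\). These six vertices span an octahedron whose \(3\)-cycles all bound triangles, so \(n=4\).
\end{proof}

\section{The thick case}

In this section and the next, \(d\ge3\) and \(P\subset\HH^d\) has all dihedral angles at most \(\alpha\).

\begin{lemma}\label{lem:ball}
The polytope \(P\) contains a ball touching at least \(d+1\) facets. If \(dc>1\), the radius \(r\) of such a ball is at least \(r_T\).
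\end{lemma}

\begin{proof}
The inequalities \(\ip x{\nu_X}\le-1\) define a nonempty convex polyhedral set in \(\RR^{d,1}\). It lies in the interior of the cone over \(P\) and so contains no line. It therefore has a vertex \(x\), at which at least \(d+1\) of the inequalities are equalities. Write \(x=o/\sinh r\) with \(o\in\HH^d\). Since \(-\ip o{\nu_X}\) is the hyperbolic sine of the distance from \(o\) to the hyperplane of \(X\), the ball of radius \(r\) about \(o\) is as required.

Move \(o\) to the origin. The sum \(N\) of the normals of \(d+1\) touching facets has \(N_0=(d+1)\sinh r\), and
\[
        -N_0^2\le\ip NN\le q_{d+1}=(d+1)(1-dc).
\]
By \eqref{eq:inradii}, this gives \(r\ge r_T\).
\end{proof}

\begin{proposition}\label{prop:thick}
Let \(R=Q^d_\alpha\), or let \(dc>1\) and \(R=T^d_\alpha\). Let \(r_R\) be the inradius of \(R\). If \(P\) contains a ball of radius \(r_R\), then \(\Vol(P)\ge\Vol(R)\), with equality only if \(P\) is isometric to \(R\).
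\end{proposition}

\begin{proof}
Centre the ball at the origin of the Klein model and put \(s=\sinh r_R\). Every normal has zeroth coordinate at least \(s\). Let \(y\) lie in \(k\le d\) facets, and let \(N=(N_0,w)\) be the sum of their normals. Then \(w\cdot y=N_0\ge ks\), and Lemma~\ref{lem:gram} gives
\begin{equation}\label{eq:thick}
 \frac1{|y|^2}\le\frac{|w|^2}{N_0^2}=1+\frac{\ip NN}{N_0^2}
 \le1+\frac{q_k}{k^2s^2}=:\frac1{\rho_k^2}.
\end{equation}
If \(P=R\) and \(y\) is the centre of a face of codimension \(k\), equality holds throughout. The orthoscheme \(S\) with radii \(\rho_1,\dots,\rho_d\) is therefore congruent to each tile of the barycentric subdivision of \(R\). Lemma~\ref{lem:rogers}, with the Klein volume density as \(g\), yields \(\Vol(P)\ge\Vol(R)\).

Suppose that equality holds. Then all normals have the form \((s,\sqrt{1+s^2}\,u_X)\), and all vertices satisfy \(|y|\le\rho_d\). If \(R\) is the simplex, Lemma~\ref{lem:gram}(a) says that the unit vectors \(u_X\) have pairwise products at most \(-1/d\). There are at least \(d+1\) of them. Expanding \(|\sum u_X|^2\ge0\) shows that there are exactly \(d+1\), with all products equal to \(-1/d\), so \(P\) is isometric to \(R\).

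If \(R\) is the cube, \eqref{eq:thick} must be an equality for any \(d\) facets through a vertex. By Lemma~\ref{lem:gram}(b), the vectors \(u_X\) at each vertex form an orthonormal basis. Neighbouring vertices share \(d-1\) of these vectors, so their bases agree up to signs. Thus \(P\) is a Euclidean box with all facets equidistant from the origin, and again it is isometric to \(R\).
\end{proof}

\section{The thin case}

\begin{proposition}\label{prop:thin}
If \(P\) has two non-adjacent facets whose hyperplanes are at distance \(2\delta<2r_Q\), then \(\Vol(P)>\Vol(Q^d_\alpha)\).
\end{proposition}

By Lemma~\ref{lem:gram}(a), \(\delta>0\). Put
\[
 m=d-1,\qquad h=\tanh\delta,\qquad \lambda=\frac{\sinh^2\delta}c\in(0,1),
 \qquad \varphi(u)=\frac u{u+\lambda(1-u)} .
\]
Choose Klein coordinates \((y,z)\in\RR^m\times\RR\) in which the two facets have normals \(\nu_\pm=(\sinh\delta,0,\pm\cosh\delta)\). They lie in the hyperplanes \(z=\pm h\). Let \(P_z=\{y:(y,z)\in P\}\).

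\begin{lemma}\label{lem:sections}
For \(|z|<h\), the polytope \(P_z\) has \(0\) in its interior, and \(|y|^2\ge\varphi(k\eta)\) on each of its faces of codimension \(k\), for \(1\le k\le m\).
\end{lemma}

\begin{proof}
Let \(N=(N_0,w,N_z)\) be the sum of the normals of \(k\) distinct facets other than the two chosen ones. Put \(a=hN_0-|N_z|\) and \(b=N_0-h|N_z|\). The inequalities \(\ip N{\nu_\pm}\le-kc\) give
\[
        a\ge\frac{kc}{\cosh\delta},\qquad b\ge\frac ah\ge\frac{kc}{\sinh\delta}.
\]
In particular \(N_0-N_zz\ge b>0\). For \(k=1\), this says that \(y=0\) strictly satisfies each inequality \(w\cdot y\le N_0-N_zz\) defining \(P_z\).

Since \(N_0^2-N_z^2=(b^2-a^2)\cosh^2\delta\), we have
\[
        |w|^2\le q_k+N_0^2-N_z^2\le b^2\cosh^2\delta+(q_k-k^2c^2).
\]
Here \(q_k-k^2c^2=k(1+c)(1-kc)\ge0\) by Lemma~\ref{lem:gram}(c). If \(y\) lies in a face of \(P_z\) of codimension \(k\), we can choose the \(k\) facets to contain \((y,z)\). Then \(w\cdot y\ge b\), and
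\[
 \frac1{|y|^2}\le\frac{|w|^2}{b^2}
 \le\cosh^2\delta+\frac{(q_k-k^2c^2)\sinh^2\delta}{k^2c^2}
 =1+\frac{\lambda q_k}{k^2c}=\frac1{\varphi(k\eta)} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let \(\mu_0+\mu_1u\) be the affine function that agrees with \(\varphi\) at \(u=\eta\) and \(u=1-\eta\). Since \(\varphi\) is concave,
\begin{equation}\label{eq:chord}
 \varphi(u)\ge\mu_0+\mu_1u\ \text{ on }[\eta,1-\eta],\qquad
 \varphi(u)\le\mu_0+\mu_1u\ \text{ on }[1-\eta,1].
\end{equation}
Define \(\varepsilon>0\) by \(\varepsilon^2=\mu_1\eta/\varphi(\eta)\). A direct computation, together with \(c\le1/2\), gives
\begin{equation}\label{eq:eps}
 \varepsilon^2=\frac\lambda{1-\eta+\lambda\eta}<1,\qquad
 \frac{\varepsilon^2}\lambda=1+c(1-\varepsilon^2)\le\frac{3-\varepsilon^2}2 .
\end{equation}

\emph{Comparison of the sections.}
For \(1\le k\le m\) we have \(k\eta\le1-\eta\), because \(d\eta\le1\). By Lemma~\ref{lem:sections} and \eqref{eq:chord}, Lemma~\ref{lem:rogers} applies to \(P_z\) with \(\rho_k^2=\mu_0+\mu_1k\eta\). The corresponding orthoscheme \(S\) has
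\[
        a_1=\frac{\sqrt{\mu_1\eta}}\varepsilon,\qquad a_2=\dots=a_m=\sqrt{\mu_1\eta}.
\]
It spans the cone \(\varepsilon y_1\ge y_2\ge\dots\ge y_m\ge0\), whose solid angle we denote by \(\omega_\varepsilon\). On \(S\) we have \(|y|^2\le\varphi(1-\eta)=1-h^2<1-z^2\).

Parametrize \(S\) by \((t_1,\dots,t_m)=t\,(1,\xi)\), where \(0\le t\le1\) and \(\xi\) ranges over
\(\Xi=\{1\ge\xi_2\ge\dots\ge\xi_m\ge0\}\). Then \(|y|^2=t^2(\mu_0+\mu_1\beta)\), where \(\beta=\eta(1+|\xi|^2)\). For \(0\le p<\kappa\),
\[
 \int_0^1\frac{t^{m-1}\,dt}{(\kappa-pt^2)^{(m+2)/2}}=\frac1{m\kappa(\kappa-p)^{m/2}} .
\]
Apply Lemma~\ref{lem:rogers} with the density \((1-z^2-|y|^2)^{-(m+2)/2}\), use this identity with \(\kappa=1-z^2\), and integrate over \(z=\tanh\sigma\). The result is
\begin{equation}\label{eq:P-integral}
 \Vol(P)\ge\frac{(\mu_1\eta)^{m/2}}{m\varepsilon\omega_\varepsilon}
 \int_{-\delta}^{\delta}\int_\Xi
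 \frac{d\xi\,d\sigma}{(\sech^2\sigma-\mu_0-\mu_1\beta)^{m/2}} .
\end{equation}
The sections of the cube are tiled by the orthoschemes with \(\rho_k^2=k\eta\). The same calculation for the cube therefore gives
\begin{equation}\label{eq:Q-integral}
 \Vol(Q^d_\alpha)=\frac{\eta^{m/2}}{m\omega_1}
 \int_{-r_Q}^{r_Q}\int_\Xi\frac{d\xi\,d\tau}{(\sech^2\tau-\beta)^{m/2}} .
\end{equation}

\emph{Comparison of the integrals.}
In \eqref{eq:P-integral} substitute \(\sinh\sigma=\sqrt\lambda\,\sinh\tau\). Then \(\tau\) ranges over \([-r_Q,r_Q]\), and \(d\sigma/d\tau=\sqrt\lambda\cosh\tau/\cosh\sigma\ge\sqrt\lambda\). Moreover, \(\sech^2\sigma=\varphi(\sech^2\tau)\) and \(\sech^2\tau\ge1-\eta\). By \eqref{eq:chord},
\[
 0<\sech^2\sigma-\mu_0-\mu_1\beta\le\mu_1(\sech^2\tau-\beta)
\]
for \(|\tau|<r_Q\). The powers of \(\mu_1\) cancel, and \eqref{eq:eps}--\eqref{eq:Q-integral} yield
\begin{equation}\label{eq:ratio}
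 \frac{\Vol(P)}{\Vol(Q^d_\alpha)}\ge\frac{\sqrt\lambda}\varepsilon\,\frac{\omega_1}{\omega_\varepsilon}
 \ge\frac{\omega_1}{\omega_\varepsilon}\sqrt{\frac2{3-\varepsilon^2}} .
\end{equation}

\emph{Comparison of the solid angles.}
In the Gaussian integral for \(\omega_\varepsilon\), use polar coordinates in the \((y_1,y_2)\)-plane, with polar angle \(\psi\). This gives \(\omega_\varepsilon=\int_0^{\arctan\varepsilon}f(\psi)\,d\psi\), where \(f\) does not depend on \(\varepsilon\). The function \(f\) is nondecreasing on \([0,\pi/4]\), because at a fixed radius the range of \((y_3,\dots,y_m)\) grows with \(\psi\); for \(m=2\) it is constant. Hence \(\omega_\varepsilon/\omega_1\le(4/\pi)\arctan\varepsilon\).

The right-hand side of \eqref{eq:ratio} is thus at least \(G(1)/G(\varepsilon)\), where \(G(x)=\sqrt{3-x^2}\,\arctan x\). On \((0,1]\),
\[
 \frac{G'(x)}{G(x)}=\frac1{(1+x^2)\arctan x}-\frac x{3-x^2}\ge\frac2\pi-\frac12>0 .
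\]
So \(G(1)/G(\varepsilon)>1\).
\end{proof}

\section{Edge surgery and prisms}

We now take \(d=3\) and write \(V_n=\Vol(\Pi_n(\alpha))\). Until Subsection~\ref{subsec:ideal} we assume \(\pi/3<\alpha<\pi/2\).

\subsection{Surgery on a removable edge}

Let \(P\) be an \(\alpha\)-equiangular flag polyhedron with a removable edge \(e\). Let \(A,B\) be the faces containing \(e\), and let \(C,D\) be the remaining faces at its two ends. The faces \(C,D\) are not adjacent, since \(P\) is flag. For \(\alpha\le t<\pi\), a \emph{\(t\)-realization} is a compact polyhedron of the combinatorial type of \(P\) with angle \(t\) at \(e\) and angle \(\alpha\) at all other edges.

The spherical cosine rule determines its face angles. At a vertex not on \(e\) they all equal \(\phi\). At an end of \(e\) they equal \(\psi_t\) in \(A\) and \(B\), and \(\phi_t\) in \(C\) or \(D\), where
\begin{equation}\label{eq:face-angles}
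 \cos\phi=\frac c{1-c},\qquad
 \cos\psi_t=\cot\alpha\cot\frac t2,\qquad
 \cos\frac{\phi_t}2=\frac{\cos(t/2)}{\sin\alpha}.
\end{equation}
Thus \(\phi\) and \(\psi_t\) are acute, \(\phi_\alpha=\phi\), and \(\phi_t\to\pi\) as \(t\to\pi\).

\begin{proposition}[Edge surgery]\label{prop:surgery}
There is a smooth family of \(t\)-realizations \(P_t\), \(\alpha\le t<\pi\), with \(P_\alpha=P\). There is also an \(\alpha\)-equiangular polyhedron \(P'\), whose graph is obtained from that of \(P\) by deleting \(e\) and suppressing its ends, and
\[
        \Vol(P)-\Vol(P')=\frac12\int_\alpha^\pi\ell_e(P_t)\,dt .
\]
\end{proposition}

\begin{proof}
We use the continuity method, as in the proof of Andreev's theorem \cite{RHD}, and do not need polar metrics.

\emph{Step 1: edges do not become short.}
Consider a \(t\)-realization. Every edge lies in a face other than \(C,D\). Such a face has acute angles and at least four sides. Let the edge have length \(\ell\), and let the angles of this face at its ends be \(\phi',\phi''\). Lemma~\ref{lem:perp}, applied within the face to the two neighbouring sides, gives
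\[
        \sin\phi'\sin\phi''\cosh\ell-\cos\phi'\cos\phi''>1 .
\]
An edge other than \(e\) has an end not on \(e\), so \(\cosh\ell>1/\sin\phi\). The edge \(e\) satisfies \(\cosh\ell_e>1/\sin^2\psi_t\), which bounds \(\ell_e\) away from zero as long as \(t\) stays away from \(\pi\).

\emph{Step 2: diameters are bounded.}
Suppose that \(t_j\)-realizations have diameters tending to infinity, with \(t_j\to t_*\in[\alpha,\pi]\). Project the vertices orthogonally to the line through two farthest vertices. The number of vertices is fixed, so some gap between consecutive projections has length tending to infinity. Make this line the \(z\)-axis of the Klein ball, with the midpoint of the gap at the origin. Then all vertices approach the two poles.

The section \(z=0\) is a convex Euclidean polygon. After passing to a subsequence, its sides lie in a fixed cycle of distinct faces \(X_1,\dots,X_k\). Each \(X_i\) has vertices approaching both poles. We may therefore assume that \(\nu_{X_i}\to(0,w_i,0)\), with \(w_i\) a unit vector in \(\RR^2\). The vectors \(w_i\) are the limits of the outward normals of the polygon. Its exterior angles thus tend to the limiting exterior dihedral angles of the edges crossed, and these must add up to \(2\pi\).

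Each of these angles is \(\pi-\alpha\in(\pi/2,2\pi/3)\), except for the value \(\pi-t_*\in[0,\pi-\alpha]\) if \(e\) is crossed. It follows that \(k=4\) and that \(e\) is crossed, say \(e=X_4\cap X_1\). As \(e\) is removable, the cycle has a chord, and by symmetry we may assume that \(X_1\) is adjacent to \(X_3\). Then \(w_1\cdot w_3=-c\). But \(w_3\) is obtained by turning \(w_1\) twice through \(\pi-\alpha\), so \(w_1\cdot w_3=2c^2-1\). This forces \(c=1/2\), contrary to \(\alpha>\pi/3\).

\emph{Step 3: limits.}
Take \(t_j\)-realizations with \(t_j\to t_*\in[\alpha,\pi]\). By Step~2, after applying isometries and passing to a subsequence, all vertices converge in \(\HH^3\). Let \(P_*\) be the convex hull of their limits. The polyhedra converge to \(P_*\) in the Hausdorff metric, and so their volumes converge to \(\Vol(P_*)\).

Call a vertex \emph{regular} unless \(t_*=\pi\) and it is an end of \(e\). At a regular vertex the trihedral angle has a nondegenerate limit, and the three edge lengths are bounded below by Step~1. The polyhedron contains the tetrahedron spanned by this vertex and its neighbours. It therefore coincides with the trihedral angle in a ball whose radius does not depend on \(j\). So a regular vertex converges to a trivalent vertex of \(P_*\) with the limiting dihedral angles, and no other vertex has the same limit. An edge between regular vertices converges to a segment that starts along an edge of \(P_*\) and ends at a vertex of \(P_*\). This segment is an edge of \(P_*\).

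If \(t_*<\pi\), it follows that \(P_*\) is a \(t_*\)-realization. If \(t_*=\pi\), consider an end of \(e\) and its two other neighbours, which are regular. Since \(\phi_{t_j}\to\pi\), this end converges to an interior point of the segment joining the limits of those neighbours. As before, that segment is an edge of \(P_*\). Thus the vertices of \(P_*\) are exactly the limits of the regular vertices, and \(P_*\) is an \(\alpha\)-equiangular polyhedron with the graph described in the statement.

\emph{Step 4: the family.}
Consider the map that assigns \(t\in[\alpha,\pi)\) to the isometry class of a \(t\)-realization with labelled faces. It is a local diffeomorphism by Lemma~\ref{lem:local}, and it is proper by Step~3. Hence it is a covering, and the sheet through \(P\) is the family \(P_t\). Let \(P'\) be a limit of \(P_{t_j}\) with \(t_j\to\pi\). Integrating \eqref{eq:schlafli} completes the proof.
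\end{proof}

\subsection{The length of the deleted edge}

For \(n\ge5\), let \(b_n(t)\) be the length \(\ell_e(P_t)\) when \(P=\Pi_n(\alpha)\) and \(e\) is a lateral edge. In this case \(P'=\Pi_{n-1}(\alpha)\), so
\begin{equation}\label{eq:prism-drop}
        V_n-V_{n-1}=\frac12\int_\alpha^\pi b_n(t)\,dt>0 .
\end{equation}
The next lemma says that the prism has the shortest possible edge. As in a Steiner chain of circles, only a limited angle about the common perpendicular of \(C\) and \(D\) can be covered by each neighbour of \(C\).

\begin{lemma}\label{lem:steiner}
If \(n\ge5\) and \(C\) has at most \(n\) sides, then \(\ell_e\ge b_n(t)\) in every \(t\)-realization of \(P\). Moreover, \(b_n(t)>b_{n+1}(t)\).
\end{lemma}

\begin{proof}
All angles on the boundary of a face other than \(A,B\) equal \(\alpha\). By Lemma~\ref{lem:perp}, the faces \(C,D\) have a common perpendicular. Let \(2\delta\) be its length and \(o\in C\) its foot, so that
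\[
        \nu_D=\sinh(2\delta)\,o-\cosh(2\delta)\,\nu_C .
\]
The normals \(\nu_C,\nu_D\) have the same orthogonal projection to the span of \(\nu_A,\nu_B\), of squared norm \(\kappa=c^2/\sin^2(t/2)<1\). Their remaining components are \(\sqrt{1-\kappa}\) times the outward unit tangents of \(e\) at its ends. Therefore
\begin{equation}\label{eq:delta-ell}
        \cosh2\delta=(1-\kappa)\cosh\ell_e-\kappa .
\end{equation}

Let \(X\) be adjacent to \(C\), and let \(r_X\) be the distance from \(o\) to the line of \(X\cap C\). Then
\[
        \nu_X=-c\,\nu_C+\sin\alpha\,(o\sinh r_X+u_X\cosh r_X),
\]
where \(u_X\) is a unit tangent vector to \(C\) at \(o\). If \(X\) is adjacent to \(D\), then \(\ip{\nu_X}{\nu_D}=-c\). Otherwise \(X\ne A,B\), and Lemma~\ref{lem:perp} gives \(\ip{\nu_X}{\nu_D}<-1\). Since
\[
        \ip{\nu_X}{\nu_D}=c\cosh2\delta-\sin\alpha\sinh r_X\sinh2\delta,
\]
we obtain \(r_X\ge r\), where \(\sinh r=\cot\alpha\coth\delta\). Equality holds whenever \(X\) is adjacent to \(D\), and in particular for \(A\) and \(B\).

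Let consecutive sides \(X\cap C\) and \(Y\cap C\) meet at the face angle \(\phi'\). The angle \(\gamma\) between \(u_X\) and \(u_Y\) satisfies
\[
        \cos\gamma=\tanh r_X\tanh r_Y-\frac{\cos\phi'}{\cosh r_X\cosh r_Y}.
\]
These angles \(\gamma\) are the exterior angles of \(C\) in the Klein model centred at \(o\), so they add up to \(2\pi\). If \(r_X=r_Y=r\), then \(\sin(\gamma/2)=\cos(\phi'/2)/\cosh r\). This is the case at the end of \(e\), where \(\phi'=\phi_t\). At the other vertices of \(C\) the angle \(\phi'=\phi\) is acute, so increasing \(r_X\) or \(r_Y\) decreases \(\gamma\). Put
\[
        x=\frac1{\sin\alpha\cosh r}=\frac{\sinh\delta}{\sqrt{\sinh^2\delta+c^2}} .
\]
If \(C\) has \(k\) sides, then \eqref{eq:face-angles} gives
\[
 \Phi_k(x):=(k-1)\arcsin\Bigl(x\cos\frac\alpha2\Bigr)+\arcsin\Bigl(x\cos\frac t2\Bigr)\ge\pi,
\]
with equality for a lateral edge of the \(k\)-prism.

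The function \(\Phi_k(x)\) is strictly increasing in both \(k\) and \(x\). By \eqref{eq:delta-ell}, \(x\) is a strictly increasing function of \(\ell_e\), and this function depends only on \(\alpha\) and \(t\). Both assertions follow.
\end{proof}

\subsection{Comparison with prisms}

\begin{proposition}\label{prop:reduction}
Let \(\pi/3<\alpha<\pi/2\), and let \(P\) be an \(\alpha\)-equiangular flag polyhedron with \(n+2\) faces. If \(P\) is not a prism, then \(n\ge6\) and
\[
        \Vol(P)\ge2V_{n-1}-V_{n-2}>V_n .
\]
\end{proposition}

\begin{proof}
The strict inequality follows from \eqref{eq:prism-drop} and \(b_{n-1}>b_n\). For the first inequality we use induction on \(n\). By Lemma~\ref{lem:flag}, \(n\ge6\), the polyhedron has a removable edge, and all its faces have at most \(n-1\) sides. Proposition~\ref{prop:surgery} and Lemma~\ref{lem:steiner} give
\[
 \Vol(P)-\Vol(P')\ge\frac12\int_\alpha^\pi b_{n-1}(t)\,dt=V_{n-1}-V_{n-2}.
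\]
The polyhedron \(P'\) is \(\alpha\)-equiangular with \(n+1\) faces. Either it is a prism or the induction hypothesis applies to it. In both cases \(\Vol(P')\ge V_{n-1}\).
\end{proof}

\subsection{Ideal prisms}\label{subsec:ideal}

For \(\alpha=\pi/3\) we use the known volume of an ideal prism \cite{Thurston}:
\begin{equation}\label{eq:ideal-prism}
 V_n=n\,H\Bigl(\frac\pi n\Bigr),\qquad
 H(x)=\Lambda\Bigl(\frac\pi3+x\Bigr)+\Lambda\Bigl(\frac\pi3-x\Bigr)+2\Lambda\Bigl(\frac\pi6\Bigr).
\end{equation}
To recall why this holds, make the axis of the prism vertical in the upper half-space. The cones from \(\infty\) over the two bases have equal volume, so \(V_n\) is \(n\) times the volume of the cone over a side face. The vertices of that face form a cyclic trapezoid. Its sides cut off half-arcs \(\pi/6\), \(\pi/6\) and \(\pi/3\pm\pi/n\), and by Milnor's formula \cite{Milnor} the volume of the cone is the sum of the values of \(\Lambda\) at these half-arcs.

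\begin{lemma}\label{lem:ideal}
For \(\alpha=\pi/3\), the sequence \((V_n)_{n\ge4}\) is strictly concave and strictly increasing, and \(V_n/n\to5\vtet/3\).
\end{lemma}

\begin{proof}
For \(0\le x<\pi/3\) we have \(H''(x)=-\cot(\pi/3+x)-\cot(\pi/3-x)<0\). The second derivative of \(nH(\pi/n)\) with respect to \(n\) is \(\pi^2n^{-3}H''(\pi/n)\), which is negative for \(n>3\). Since \(\vtet=3\Lambda(\pi/3)=2\Lambda(\pi/6)\), we have \(H(0)=5\vtet/3\). A strictly concave sequence tending to infinity is strictly increasing.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The lower bound on \(\alpha\) is Lemma~\ref{lem:gram}(c). By Lemma~\ref{lem:ball}, \(P\) contains a ball of some radius \(r\) touching at least \(d+1\) facets. If \(\alpha<\arccos(1/d)\), then \(r\ge r_T\), and Proposition~\ref{prop:thick} gives the comparison with the simplex, including the equality case.

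Suppose now that no \(d+1\) facets are pairwise adjacent. If \(r\ge r_Q\), apply Proposition~\ref{prop:thick} to the cube. If \(r<r_Q\), choose two non-adjacent facets touching the ball. Their hyperplanes are at distance at most \(2r<2r_Q\), so \(\Vol(P)>\Vol(Q^d_\alpha)\) by Proposition~\ref{prop:thin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on \(\alpha\) and part (a) are contained in Theorem~\ref{thm:bounded}. By Lemma~\ref{lem:clique}, an \(\alpha\)-equiangular polytope other than \(T^d_\alpha\) has no \(d+1\) pairwise adjacent facets. So part (b) also follows from Theorem~\ref{thm:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prism}]
Let \(P\) be \(\alpha\)-equiangular. It is flag by Theorem~\ref{thm:andreev}, so \(n\ge4\). If it is combinatorially a prism, it is isometric to \(\Pi_n(\alpha)\). Assume that it is not.

For \(\alpha>\pi/3\), Proposition~\ref{prop:reduction} gives \(\Vol(P)>V_n\), and \eqref{eq:prism-drop} shows that \(V_n\) increases with \(n\). For \(\alpha=\pi/3\), apply Proposition~\ref{prop:reduction} to the equiangular realizations of the same type and let their angle decrease to \(\pi/3\). By Lemma~\ref{lem:monotone}, the inequality \(\Vol(P)\ge2V_{n-1}-V_{n-2}\) survives in the limit. Lemma~\ref{lem:ideal} then gives \(\Vol(P)>V_n\) and the monotonicity of \(V_n\). As \(P\) has \(2n\) vertices, \eqref{eq:ideal-bound} follows from \eqref{eq:ideal-prism}.

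Finally, let the angles of \(P\) be at most \(\alpha\), not all equal to \(\alpha\), and let \(P\) have no prismatic \(3\)-circuit. Then \(P\) is flag, and the vertex sums show that \(\alpha>\pi/3\). By Lemma~\ref{lem:monotone}, \(P\) has strictly larger volume than the \(\alpha\)-equiangular polyhedron of the same type. Hence \(\Vol(P)>V_n\).
\end{proof}

\end{document}
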